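# A short proof of Krueger's theorem on PFA(T\*)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an Aronszajn tree with no stationary antichain. Krueger proved that the forcing axiom for proper posets preserving these properties is consistent relative to a supercompact cardinal. He showed that it implies the P-ideal dichotomy, the failure of very weak club guessing, that the standard cardinal characteristics exceed $\omega_1$, and that some Knaster poset is not stationarily Knaster. We give a short, complete proof. The main new point is that one poset with finite conditions removes all stationary chains and antichains of $T$ and creates no new ones. The consequences of the axiom then need no iteration theorem.

## 1. Introduction

A subset of an $\omega_1$-tree is *stationary* if the set of heights of its elements is stationary. An $\omega_1$-tree is *almost Suslin* if it is Aronszajn and has no stationary antichain. For a class $\Gamma$ of posets, $\mathsf{FA}(\Gamma)$ says that any $\aleph_1$ dense subsets of a member of $\Gamma$ are met by a filter. For an almost Suslin tree $T$ (Krueger's $T^*$), the axiom $\mathsf{PFA}(T)$ is $\mathsf{FA}$ for the proper posets that force $T$ to remain almost Suslin.

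A poset is *Knaster* if every uncountable family of conditions has an uncountable pairwise compatible subfamily. It is *stationarily Knaster* if every family $\langle p_\alpha:\alpha\in S\rangle$ with $S\subseteq\omega_1$ stationary is pairwise compatible on a stationary subset of $S$. A *ladder system* assigns to each countable limit ordinal $\alpha$ a cofinal set $L_\alpha\subseteq\alpha$ of order type $\omega$.

A *P-ideal* on $S$ is an ideal $\mathcal I$ of countable subsets of $S$, containing the finite sets, in which any countably many members are contained modulo finite in a single member. A set is *orthogonal* to $\mathcal I$ if it has no infinite subset in $\mathcal I$. The *P-ideal dichotomy* says that for every such $\mathcal I$, either some uncountable $X\subseteq S$ has $[X]^\omega\subseteq\mathcal I$, or $S$ is a countable union of orthogonal sets.

**Theorem** (Krueger [6]). *Let $T$ be almost Suslin.*

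**A.** *If $\kappa$ is supercompact, then some proper poset forces that $\kappa=\omega_2$, that $T$ is almost Suslin, and that $\mathsf{PFA}(T)$ holds.*

**B.** *$\mathsf{PFA}(T)$ implies the following.*

1. *$\mathsf{FA}$ holds for stationarily Knaster posets, hence for $\sigma$-linked posets. So $\mathfrak p$, the additivity of measure, and with them all the standard cardinal characteristics exceed $\omega_1$.*
2. *Very weak club guessing fails: for every ladder system, some club has finite intersection with every $L_\alpha$.*
3. *The P-ideal dichotomy holds.*
4. *Let $\langle x_\alpha:\alpha<\omega_1\rangle$ be pairwise disjoint finite subsets of a tree with no uncountable chain. Then there is an uncountable $A\subseteq\omega_1$ such that, for distinct $\alpha,\beta\in A$, every node of $x_\alpha$ is incomparable with every node of $x_\beta$. Consequently there are no Suslin trees, and the poset of finite antichains of $T$ is Knaster but not stationarily Knaster.*

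### Previous work

Shelah [13, Ch. IX] showed that Suslin's hypothesis is consistent with a non-special Aronszajn tree. Schlindwein [12] showed that it is consistent with an almost Suslin tree. Krueger's proof builds on their notion of $T$-properness. Kuzeljević and Todorčević [8] forced the P-ideal dichotomy while keeping the almost Suslin trees of the ground model non-special. Martínez-Ranero and Polymeris [10] derived further consequences of $\mathsf{PFA}(T)$, taking Krueger's framework and consistency theorem as given. I know of no proof of the full theorem other than that in [6].

### What is new

The theorem is Krueger's. The contribution here is the following simplification of its proof.

* **One step replaces a long iteration.** To apply $\mathsf{PFA}(T)$ to a $T$-proper poset, one must follow it by a poset that makes $T$ almost Suslin again. In [6, Proposition 2.3] this takes preparatory forcing, a bookkeeping iteration of length $\omega_2$, a chain condition theorem, and an adaptation of Schlindwein's iteration theorem. Lemma 3.1 does it with one poset.
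* **The forcing for B4 disappears.** We deduce B4 combinatorially from B1 and B3. This replaces the construction in [6, Theorem 4.10].
* **The usual posets suffice for B2 and B3.** Short direct arguments replace the amalgamation analysis of [6, Theorem 3.5] and the construction with cofinal subsets of $\mathcal I$ in [6, §6]. Also, B1 follows directly from the definitions.
* **Part A is proved in full.** There is only one class of iterands, and the iteration lemma is the usual one for properness with one extra requirement. The corresponding step in [6] is obtained by inspecting a proof in [12].

Several ingredients are borrowed. Lemma 2.1(a) is a local form of [6, Lemma 1.5], which goes back to [12]. The poset in §3 consists of decorated $\in$-chains in the style of Neeman [11]. Continuous side conditions were used in [7] to show that a generically added tree has no stationary antichain. Other credits appear where the ideas are used.

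No result of [6], [8], [10] or [12] is assumed. We use textbook facts about forcing [1, 5], the consequences of $\mathsf{MA}_{\omega_1}(\sigma\text{-linked})$ for cardinal characteristics [4], Laver functions [9], and two classical combinatorial theorems stated in §4.4.

## 2. Good models

Fix an $\omega_1$-tree $T$ with underlying set $\omega_1$, and let $T_\alpha$ be its $\alpha$th level. We do not yet assume that $T$ is almost Suslin, because the definitions below are also used in intermediate extensions.

A subset of $T$ is *homogeneous* if it is a chain or an antichain. The downward closure of an uncountable chain meets every level. So $T$ is almost Suslin exactly when it has no stationary homogeneous set.

A *model* is a countable $N\prec H(\chi)$ with $T\in N$, where $\chi\ge\omega_2$ is regular. Put $\delta_N=N\cap\omega_1$. The nodes in $N$ are those of height below $\delta_N$.

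Call $N$ **good** if no homogeneous set in $N$ meets $T_{\delta_N}$. This depends only on $N\cap H(\omega_2)$. If $T$ is almost Suslin, then every model is good, since $\delta_N$ lies in every club subset of $\omega_1$ that belongs to $N$.

A *homogeneous name* is a name $\dot H$ that is forced to be an antichain of $T$, or is forced to be a chain of $T$. In the first case let $y\lhd x$ mean $y<_Tx$. In the second let it mean that $\operatorname{ht}(y)<\operatorname{ht}(x)$ and $y\not<_Tx$. In both cases:

* if $y\lhd x$, then a condition forcing $y\in\dot H$ forces $x\notin\dot H$;
* if $y\lhd z<_Tx$, then $y\lhd x$.

**Lemma 2.1.** *Let $N$ be good and $x\in T_{\delta_N}$.*

*(a) Let $\lhd$ be either relation. If $A\in N$ and $x\in A\subseteq T$, then some $y\lhd x$ lies in $A\cap N$.*

*(b) Let $P\in N$ be a poset, $\dot H\in N$ a homogeneous name, and $p\in P\cap N$. If $p$ does not force $x\notin\dot H$, then there are $y\lhd x$ and $p'\le p$ in $N$ with $p'\Vdash y\in\dot H$. In any case, some extension of $p$ in $N$ forces $x\notin\dot H$.*

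*Proof.* (a) Otherwise $x$ belongs to the set $B\in N$ of $\lhd$-minimal elements of $A$. Inside $N$, choose one element of $B$ from each level that meets $B$. No two chosen nodes are $\lhd$-related, so they form a homogeneous set in $N$. This set meets $T_{\delta_N}$, a contradiction.

(b) Apply (a) to $\{z:\exists p'\le p\ (p'\Vdash z\in\dot H)\}$ and use elementarity. ∎

Let $N$ be good and $P\in N$. An **$N$-master** is an $(N,P)$-generic condition that forces $N[\dot G]$ to be good. Every homogeneous set in $N[G]$ has a homogeneous name in $N$. Hence an $(N,P)$-generic condition $q$ is an $N$-master exactly when

$$q\Vdash x\notin\dot H\quad\text{for all }x\in T_{\delta_N}\text{ and all homogeneous names }\dot H\in N.$$

Masters compose. If $q$ is an $N$-master for $P$ and forces that $\dot s$ is an $N[\dot G]$-master for $\dot Q\in N$, then $(q,\dot s)$ is an $N$-master for $P*\dot Q$, because $N[G*g]=N[G][g]$.

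**Definition 2.2.** A poset $P$ is **$T$-proper** if there are a regular $\lambda\ge\omega_2$ and a parameter $w$, with $P,w\in H(\lambda)$, such that for every good $N\prec H(\lambda)$ containing $P$ and $w$, each $p\in P\cap N$ extends to an $N$-master. We call $(\lambda,w)$ a *witness*.

The same conclusion then holds for every good $N\prec H(\chi)$, with $\chi>\lambda$, that contains $P,\lambda,w$. Indeed, $N\cap H(\lambda)$ is a good model with the same dense sets and, up to equivalence, the same homogeneous names.

Suppose that $T$ is almost Suslin. Then every $T$-proper poset is proper, since all models are good. Conversely, a proper poset that keeps $T$ almost Suslin is $T$-proper, since all models in its extension are good.

By Lemma 2.1(b), the conditions forcing $x\notin\dot H$ are dense in $P\cap N$. It follows that all strongly proper posets and all $\sigma$-closed posets are $T$-proper.

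## 3. Making $T$ almost Suslin in one step

Let $\mathbb S$ consist of the finite sets $r$ of pairs $(M,a)$, where $M\prec H(\omega_2)$ is good and $a\in H(\omega_2)$, such that for all $(M,a),(K,b)\in r$,

$$M=K\quad\text{or}\quad (M,a)\in K\quad\text{or}\quad (K,b)\in M.$$

Order $\mathbb S$ by reverse inclusion. Say that $M$ *occurs* in $r$ if $(M,a)\in r$ for some $a$.

**Lemma 3.1.** *The poset $\mathbb S$ is $T$-proper. If the good models are stationary in $[H(\omega_2)]^\omega$, then $\mathbb S$ preserves $\omega_1$, collapses $\omega_2$, and forces that $T$ is almost Suslin.*

*Proof.* If $M$ occurs in $r$, then $r\cap M\in\mathbb S\cap M$, and every $(K,b)\in r\setminus M$ has $M\subseteq K$. Therefore

$$\text{if }M\text{ occurs in }r\text{ and }r\cap M\subseteq s\in\mathbb S\cap M,\text{ then }r\cup s\in\mathbb S.\tag{1}$$

For a homogeneous name $\dot H$, let $\mathfrak A_{\dot H}$ be $(H(\omega_2),\in)$ expanded by the relation $\{(s,z)\in\mathbb S\times T:s\Vdash z\in\dot H\}$. We claim that

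$$\text{if }M\prec\mathfrak A_{\dot H}\text{ occurs in }q,\text{ then }q\Vdash\dot H\cap T_{\delta_M}=\emptyset.\tag{2}$$

Suppose instead that $r\le q$ forces $x\in\dot H$, where $x\in T_{\delta_M}$. The set
$$\{z\in T:\text{some }s\supseteq r\cap M\text{ forces }z\in\dot H\}$$
belongs to $M$ and contains $x$. By Lemma 2.1(a) it contains some $y\lhd x$, and there is a witness $s\in M$ for $y$. By (1), $r\cup s$ is a condition. It forces both $x$ and $y$ into $\dot H$, which is impossible. This proves (2).

Let $\chi$ be large, let $N\prec H(\chi)$ be good with $\mathbb S\in N$, and let $p\in\mathbb S\cap N$. Put $M=N\cap H(\omega_2)$ and $q=p\cup\{(M,\emptyset)\}$. If $r\le q$ and $D\in N$ is dense, then $r\cap M$ has an extension in $D\cap N$, and this extension is compatible with $r$ by (1). So $q$ is $(N,\mathbb S)$-generic. Also $M\prec\mathfrak A_{\dot H}$ for every homogeneous name $\dot H\in N$, so $q$ is an $N$-master by (2). Thus $\mathbb S$ is $T$-proper.

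Now assume that the good models are stationary. Then there are stationarily many $N$ as above, so $\omega_1$ is preserved. Let $G$ be generic. The models occurring in members of $G$ are well-ordered by $\in$, and each has countably many predecessors. Their union is $H(\omega_2)^V$, since any condition can be extended by putting on top a good model containing a prescribed element. So they form an increasing chain $\langle M_i:i<\omega_1\rangle$, and $\omega_2^V$ is collapsed.

This chain is continuous. Let $i$ be a limit ordinal and $a\in M_i$. Consider any condition $r$ in which $M_0$ and $M_i$ occur, and let $K$ be the largest model occurring in $r\cap M_i$. Then $(r\cap M_i)\cup\{(K,a)\}\in\mathbb S\cap M_i$, so $r\cup\{(K,a)\}$ is a condition by (1). By density, $(M_j,a)\in\bigcup G$ for some $j<i$. Hence $a\in M_{j+1}$, which proves continuity.

Finally, let $\dot H$ be any homogeneous name. By continuity, there are club many $i<\omega_1$ with $M_i\prec\mathfrak A_{\dot H}$ and $\delta_{M_i}=i$. By (2), $\dot H^G$ misses $T_i$ for every such $i$. So $T$ has no stationary homogeneous set in $V[G]$. ∎

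**Corollary 3.2.** *Let $T$ be almost Suslin, let $P$ be $T$-proper, and let $\dot{\mathbb S}$ name $\mathbb S$ as computed in $V^P$. Then $P$ forces that the good models are stationary, and $P*\dot{\mathbb S}$ is proper and keeps $T$ almost Suslin. Consequently, $\mathsf{PFA}(T)$ is equivalent to $\mathsf{FA}(T\text{-proper})$.*

*Proof.* Let $p\in P$, and let $\dot C$ name a club in $[H(\omega_2)]^\omega$ of the extension. Take a model $N\prec H(\chi)$, with $\chi$ large, containing $P,p,\dot C$ and a witness. An $N$-master below $p$ forces that $N[\dot G]\cap H(\omega_2)$ is a good member of $\dot C$. This proves stationarity. By Lemma 3.1, $P*\dot{\mathbb S}$ forces that $T$ is almost Suslin. It is proper because masters compose.

Given $\aleph_1$ dense subsets of $P$, apply $\mathsf{PFA}(T)$ to their preimages in $P*\dot{\mathbb S}$ and project the filter to $P$. This gives $\mathsf{FA}(T\text{-proper})$. The converse holds because proper posets that keep $T$ almost Suslin are $T$-proper. ∎

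## 4. Proof of Part B

Throughout this section, $T$ is almost Suslin and $\mathsf{PFA}(T)$ holds. When we verify $T$-properness, $N\prec H(\chi)$ is a model containing the relevant parameters, $\chi$ is large, and $\delta=\delta_N$.

### 4.1. Stationarily Knaster posets

A stationarily Knaster poset is ccc, hence proper. Suppose that some condition forces a homogeneous name $\dot H$ to be stationary. Then for stationarily many $\alpha$ there are $t_\alpha\in T_\alpha$ and a condition $p_\alpha\Vdash t_\alpha\in\dot H$. Pass to a stationary set on which the $p_\alpha$ are pairwise compatible. The corresponding $t_\alpha$ form a stationary homogeneous set in $V$, a contradiction. So $\mathsf{PFA}(T)$ applies to the poset.

A $\sigma$-linked poset is stationarily Knaster, because a countable union of nonstationary sets is nonstationary. This proves B1. ∎

### 4.2. Club guessing

Fix a ladder system. Let $P$ consist of the countable closed sets $p\subseteq\omega_1$ that contain $0$ and have finite intersection with every $L_\alpha$. Order $P$ by end-extension. If $\gamma>\max p$, then $p\cup\{\gamma\}\le p$. So the sets $\{p:\max p>\gamma\}$, for $\gamma<\omega_1$, are dense. The union of a filter meeting all of them is the required club.

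By Corollary 3.2, it suffices to show that $P$ is $T$-proper. As in [6, Theorem 3.5], we reflect twice.

**Claim.** *Let $p\in P\cap N$. There is $p'\le p$ in $N$, with $(p'\setminus p)\cap L_\delta=\emptyset$, satisfying any one prescribed requirement of the following kinds:*

*(i) $p'\in D$, where $D\in N$ is dense;*

*(ii) $p'\Vdash x\notin\dot H$, where $x\in T_\delta$ and $\dot H\in N$ is a homogeneous name.*

*Proof.* Say that $E\subseteq P$ is *reachable below $\nu$* if $\nu$ is a countable limit ordinal above $\max p$ and, for every $\gamma<\nu$, some $p'\le p$ in $E$ has $p'\setminus p\subseteq[\gamma,\nu)$.

Suppose that $E\in N$ is reachable below some $\nu<\delta$. Take $\gamma<\nu$ above the finite set $L_\delta\cap\nu$. By elementarity there is $p'\le p$ in $E\cap N$ with $p'\setminus p\subseteq[\gamma,\nu)$, and this $p'$ adds no point of $L_\delta$. It therefore suffices to find such an $E$ all of whose members satisfy the requirement.

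(i) The set $D$ is reachable below $\delta$, since for $\max p<\gamma<\delta$ we can extend $p\cup\{\gamma\}$ into $D$ inside $N$. By elementarity, $D$ is reachable below some $\nu<\delta$.

(ii) The set $Y=(\max p,\delta)\setminus L_\delta$ is cofinal in $\delta$. If $p\cup\{\gamma\}$ forces $x\notin\dot H$ for some $\gamma\in Y$, we are done. Otherwise put
$$E_z=\{s\in P:\exists y\lhd z\ (s\Vdash y\in\dot H)\}\qquad(z\in T).$$
Lemma 2.1(b), applied to $p\cup\{\gamma\}$ for each $\gamma\in Y$, shows that $E_x$ is reachable below $\delta=\operatorname{ht}(x)$. By Lemma 2.1(a), there is $z<_Tx$ such that $E_z$ is reachable below $\operatorname{ht}(z)$. We have $E_z\in N$. Every member of $E_z$ forces $x\notin\dot H$, because $y\lhd z$ implies $y\lhd x$. ∎

Given $p_0\in P\cap N$, use the Claim to build $p_0\ge p_1\ge\cdots$ in $N$, meeting all of the countably many requirements and adding no point of $L_\delta$. Then $\sup_n\max p_n=\delta$, so $q=\bigcup_np_n\cup\{\delta\}$ is closed.

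We check that each $q\cap L_\alpha$ is finite. For $\alpha<\delta$ it is contained in some $p_n$. For $\alpha=\delta$ it is contained in $p_0$. For $\alpha>\delta$ it is contained in the finite set $L_\alpha\cap(\delta+1)$. So $q$ is a condition, and it is an $N$-master below $p_0$. This proves B2. ∎

### 4.3. The P-ideal dichotomy

We use Todorčević's side-condition poset (see [14]). The idea of making its points generic over the level $T_\delta$ appears in [6, Theorem 4.10] and, through successor models, in [8] and [10, §3]. We need it only for one point of the master condition, so the poset requires no modification.

Let $\mathcal I$ be a P-ideal on $S$, and let $\mathcal J$ be the $\sigma$-ideal of countable unions of orthogonal sets. Assume $S\notin\mathcal J$. Fix a regular $\theta\ge\omega_2$ with $S,\mathcal I,\mathcal J\in H(\theta)$, and consider models $M\prec H(\theta)$ containing these sets. For each such $M$, fix $b_M\in\mathcal I$ that contains every member of $\mathcal I\cap M$ modulo finite. Say that $\xi$ *avoids* $M$ if $\xi\in S\setminus\bigcup(\mathcal J\cap M)$. Such points exist, and they lie outside $M$.

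A condition in $P$ is a finite set of pairs $(M,\xi)$, with $\xi$ avoiding $M$, that can be listed so that each pair is an element of the model of every later pair. Put $q\le p$ if $q\supseteq p$ and

$$\eta\in b_M\quad\text{whenever }(M,\xi)\in p\text{ and }(K,\eta)\in(q\setminus p)\cap M.$$

Putting a pair on top of a condition gives an extension. So for each $\alpha<\omega_1$, the conditions having a model that contains $\alpha$ are dense. Let $G$ be a filter meeting these sets. Then $\bigcup G$ is a chain of pairs of order type $\omega_1$, and its second coordinates form an uncountable set $X$. If $(M,\xi)\in p\in G$, then every earlier pair of $\bigcup G$ either belongs to $p$ or has its second coordinate in $b_M$. Hence $[X]^\omega\subseteq\mathcal I$. By Corollary 3.2, it remains to show that $P$ is $T$-proper.

Let $p\in P\cap N$ and $M_0=N\cap H(\theta)$. Choose a model $K_0\prec H(\theta)$ with $M_0\in K_0$, and choose $\xi_0$ avoiding the larger model $K_0$. We show that $q=p\cup\{(M_0,\xi_0)\}$ is an $N$-master.

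Let $r\le q$. It consists of $u=r\cap M_0$ followed by pairs $(M_0,\xi_0),\dots,(M_{n-1},\xi_{n-1})$. Put $K_i=M_i$ for $0<i<n$. For every $i<n$ we have $M_0\in K_i$, and so

$$M_0\cup T_\delta\cup\{\xi_0,\dots,\xi_{i-1}\}\subseteq K_i,\qquad\text{and }\xi_i\text{ avoids }K_i.\tag{3}$$

For a set $F$ of finite sequences, write $F_\sigma=\{\tau:\sigma^\frown\tau\in F\}$. Call $F\subseteq S^0$ *large* if it is nonempty. Call $F\subseteq S^{k+1}$ *large* if $\{\eta:F_{\langle\eta\rangle}\text{ is large}\}\notin\mathcal J$.

For $E\subseteq P$, let $F(E)$ be the set of $\langle\eta_0,\dots,\eta_{n-1}\rangle\in S^n$ such that some member of $E$ consists of $u$ followed by $n$ pairs with these second coordinates.

**(a)** *If $r\in E$ and $F(E)\in K_i$ for all $i<n$, then $F(E)$ is large.*

We show by downward induction on $i\le n$ that $F(E)_{\langle\xi_0,\dots,\xi_{i-1}\rangle}$ is large. For $i=n$ this holds because $r\in E$. If it holds for $i+1$, then the set
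$$\{\eta:F(E)_{\langle\xi_0,\dots,\xi_{i-1},\eta\rangle}\text{ is large}\}$$
contains $\xi_i$. By (3), this set belongs to $K_i$ and hence is not in $\mathcal J$. This is the statement for $i$.

**(b)** *If $E\in N$ and $F(E)$ is large, then some $s\in E\cap N$ is compatible with $r$.*

Let $b=\bigcap_{i<n}b_{M_i}$. Any $Y\subseteq S$ in $N\setminus\mathcal J$ has an infinite subset $a\in\mathcal I\cap N$. Since $a\subseteq N$ and $a\setminus b$ is finite, $Y$ meets $N\cap b$. We can therefore choose $\eta_0,\dots,\eta_{n-1}\in N\cap b$ successively, keeping $F(E)_{\langle\eta_0,\dots,\eta_i\rangle}$ large. The resulting sequence lies in $F(E)$, and it has a witness $s\in E\cap N$. Then $s\cup r$ is a condition extending $s$. It also extends $r$, because the pairs of $s\setminus r$ come after $u$ and have their second coordinates in $b$. This proves (b).

Suppose that $D\in N$ is dense and $r\in D$. Then $F(D)\in M_0$. By (3), (a) and (b), some member of $D\cap N$ is compatible with $r$. So $q$ is $(N,P)$-generic.

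Suppose next that $r\Vdash x\in\dot H$, where $x\in T_\delta$ and $\dot H\in N$ is a homogeneous name. Put $E_z=\{s:s\Vdash z\in\dot H\}$. The function $z\mapsto F(E_z)$ belongs to $M_0$, so $F(E_x)$ belongs to every $K_i$ by (3). By (a), $F(E_x)$ is large. By Lemma 2.1(a), $F(E_y)$ is large for some $y\lhd x$. By (b), $r$ is compatible with a condition forcing $y\in\dot H$, a contradiction.

Thus $q$ is an $N$-master, and B3 is proved. ∎

### 4.4. The Knaster property

We use only the P-ideal dichotomy and $\mathfrak b>\omega_1$, adapting the Abraham–Todorčević proof that the dichotomy implies Suslin's hypothesis [2]. Let $\langle x_\alpha:\alpha<\omega_1\rangle$ be as in B4. Call distinct indices $\alpha,\beta$ *separated* if every node of $x_\alpha$ is incomparable with every node of $x_\beta$.

The lemma of Baumgartner, Malitz and Reinhardt [3] says that every uncountable set of indices contains a separated pair. By the Dushnik–Miller theorem $\omega_1\to(\omega_1,\omega)^2$, every uncountable set of indices then contains an infinite pairwise separated set.

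For $t\in\bigcup_\alpha x_\alpha$, let
$$B_t=\{\alpha:x_\alpha\text{ contains a node}\le t\}.$$
Each $B_t$ is countable. Let $\mathcal I$ consist of the countable subsets of $\omega_1$ that have finite intersection with every $B_t$.

This is a P-ideal. Given $a_n\in\mathcal I$ for $n<\omega$, fix an injection $e:\bigcup_na_n\to\omega$. Let $f_t(n)$ exceed all values of $e$ on $a_n\cap B_t$. Since $\mathfrak b>\omega_1$, some $f$ eventually dominates every $f_t$. Then $\bigcup_n\{\alpha\in a_n:e(\alpha)\ge f(n)\}$ belongs to $\mathcal I$ and contains each $a_n$ modulo finite.

A pairwise separated set meets each $B_t$ in at most one point. So no uncountable set is orthogonal to $\mathcal I$, and the dichotomy gives an uncountable $X$ with $[X]^\omega\subseteq\mathcal I$. Every $X\cap B_t$ is then finite. Hence so is
$$h(\beta)=\{\beta\}\cup\bigcup_{t\in x_\beta}(X\cap B_t).$$
Choose an uncountable $A\subseteq X$ such that $\langle h(\beta):\beta\in A\rangle$ is a $\Delta$-system whose root is disjoint from $A$. For distinct $\alpha,\beta\in A$ we have $\alpha\notin h(\beta)$ and $\beta\notin h(\alpha)$, so $\alpha$ and $\beta$ are separated. This proves the first assertion of B4.

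Applied to singletons, this assertion shows that there are no Suslin trees. Applied to a $\Delta$-system of finite antichains of $T$ with the root removed, it shows that the poset of finite antichains, ordered by reverse inclusion, is Knaster. Finally, choose $t_\alpha\in T_\alpha$ for each $\alpha<\omega_1$. A stationary pairwise compatible subfamily of $\langle\{t_\alpha\}:\alpha<\omega_1\rangle$ would give a stationary antichain. So the poset is not stationarily Knaster. ∎

## 5. Proof of Part A

The next lemma is a version of the preservation theorems of Shelah and Schlindwein. We follow the usual proof for properness [1], adding one application of Lemma 2.1(b).

**Lemma 5.1.** *If $T$ is almost Suslin in $V$, then every countable support iteration $\langle P_\alpha,\dot Q_\beta:\alpha\le\gamma,\ \beta<\gamma\rangle$ of $T$-proper posets is $T$-proper.*

*Proof.* Give each iterand its separative preorder. This changes neither generic filters nor masters. Let $\chi$ be large, and let $N\prec H(\chi)$ be a model containing the iteration and a sequence of names for witnesses for the iterands. We prove the following by induction on $\beta\in N\cap(\gamma+1)$.

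> Let $\alpha\in N\cap\beta$, let $q\in P_\alpha$ be an $N$-master, and let $\dot p$ be a $P_\alpha$-name such that $q$ forces $\dot p\in P_\beta\cap N$ and $\dot p{\restriction}\alpha\in\dot G_\alpha$. Then there is an $N$-master $q'\in P_\beta$ with $q'{\restriction}\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.

Since $N$ is good, the case $\alpha=0$, $\beta=\gamma$ gives the lemma.

Suppose that $\beta$ is a successor. By the induction hypothesis we may assume $\beta=\alpha+1$. The condition $q$ forces that $N[\dot G_\alpha]$ is good and contains $\dot Q_\alpha$, its witness, and the value of $\dot p(\alpha)$. Let $q'(\alpha)$ name an $N[\dot G_\alpha]$-master below that value. Masters compose, so $q'$ is as required.

Suppose that $\beta$ is a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$ and cofinal in it. List as $(D_n,x_n,\dot H_n)$, for $n<\omega$, all triples consisting of a dense subset of $P_\beta$ in $N$, a node of $T_{\delta_N}$, and a homogeneous $P_\beta$-name in $N$. Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct $q_n$ and $\dot p_n$ satisfying the hypotheses above at $\alpha_n$.

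Given $q_n$ and $\dot p_n$, work in $V[G]$, where $G\subseteq P_{\alpha_n}$ is generic and contains $q_n$. Consider the quotient
$$R=\{s\in P_\beta:s{\restriction}\alpha_n\in G\}.$$
Its $V[G]$-generic filters are exactly the $V$-generic filters on $P_\beta$ that project to $G$. The set $D_n\cap R$ is dense in $R$, and $\dot H_n$ may be read as a homogeneous $R$-name. These objects lie in the good model $N[G]$, and $N[G]\cap R=N\cap R$. By Lemma 2.1(b), there is $p_{n+1}\le p_n$ in $N\cap R\cap D_n$ with
$$p_{n+1}\Vdash_R x_n\notin\dot H_n.$$
Let $\dot p_{n+1}$ be a $P_{\alpha_n}$-name for such a condition. The induction hypothesis, applied to $q_n$ and $\dot p_{n+1}{\restriction}\alpha_{n+1}$, gives $q_{n+1}\in P_{\alpha_{n+1}}$.

Let $q'=\bigcup_nq_n$, with trivial remaining coordinates. We check that $q'\Vdash\dot p_n\in\dot G_\beta$ for each $n$. Let $r\le q'$ decide $\dot p_n$ to be $s\in N$. For $m\ge n$, the condition $r$ forces $\dot p_m\le s$ and $\dot p_m{\restriction}\alpha_m\in\dot G_{\alpha_m}$. So $r{\restriction}\alpha_m\le s{\restriction}\alpha_m$ by separativity. The support of $s$ is a countable set in $N$, and so is contained in $\sup_m\alpha_m$. Hence $r\le s$, as required.

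Thus $q'$ forces that $\dot G_\beta$ meets $D_n\cap N$ and that $x_n\notin\dot H_n$, for every $n$. So $q'$ is an $N$-master. ∎

We finish with Baumgartner's argument for the consistency of $\mathsf{PFA}$. Let $\ell:\kappa\to V_\kappa$ be a Laver function [9]. This means that for every set $a$ and cardinal $\mu$ there is an elementary $j:V\to W$ with critical point $\kappa$, $j(\kappa)>\mu$, ${}^\mu W\subseteq W$ and $j(\ell)(\kappa)=a$.

Define a countable support iteration of length $\kappa$. At stage $\alpha$, force with $\ell(\alpha)^{G_\alpha}$ if $\alpha$ is a limit, $\ell(\alpha)$ is a $P_\alpha$-name, and its value is a $T$-proper poset. Otherwise force with $\mathbb S$ as computed in $V[G_\alpha]$. By Lemmas 3.1 and 5.1, every $P_\alpha$ with $\alpha\le\kappa$ is $T$-proper, and hence proper. Since $\kappa$ is inaccessible and the iterands have size below $\kappa$, the poset $P_\kappa$ is $\kappa$-cc. Let $G\subseteq P_\kappa$ be generic.

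By Lemma 3.1 and Corollary 3.2, the iterand at each successor stage makes $T$ almost Suslin and collapses the current $\omega_2$. Every subset of $T$ in $V[G]$ appears at some stage below $\kappa$, so $T$ is almost Suslin in $V[G]$. The nondecreasing sequence of ordinals $\omega_2^{V[G_\alpha]}$ increases $\kappa$ times, so it is unbounded in $\kappa$. Hence $\kappa=\omega_2^{V[G]}$.

In $V[G]$, let $Q=\dot Q^G$ be $T$-proper with witness $(\lambda,w)$, and let $D_i\subseteq Q$ be dense for $i<\omega_1$. Take $j:V\to W$ as above with $j(\ell)(\kappa)=\dot Q$ and $\mu$ sufficiently large. Then $j(T)=T$, and $W[G]$ and $V[G]$ have the same $H(\lambda)$. So $Q$ is $T$-proper in $W[G]$, and it is the iterand of $j(P_\kappa)$ at stage $\kappa$.

Let $G'\subseteq j(P_\kappa)$ be $V$-generic and extend $G$, and let $g\subseteq Q$ be the filter it adds at stage $\kappa$. The embedding lifts to $j:V[G]\to W[G']$, and $j{\restriction}Q\in W[G']$ by the closure of $W$. So in $W[G']$ the set $j[g]$ generates a filter on $j(Q)$ meeting every term of
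$$j(\langle D_i:i<\omega_1\rangle)=\langle j(D_i):i<\omega_1\rangle.$$
By elementarity, $V[G]$ has a filter on $Q$ meeting every $D_i$. Thus $V[G]$ satisfies $\mathsf{FA}(T\text{-proper})$, and hence $\mathsf{PFA}(T)$. This completes the proof of the Theorem. ∎

## Appendix: the comparison with diamond

Krueger also shows that $\Diamond^*$ yields a Knaster poset that is not stationarily Knaster [6, Theorem 5.1]. This is independent of the Theorem. For completeness we give his argument, with a slightly smaller poset.

By $\Diamond^*$ there are countable sets $\mathcal F_\alpha\subseteq{}^\alpha\omega$ such that each $f:\omega_1\to\omega$ has $f{\restriction}\alpha\in\mathcal F_\alpha$ for club many $\alpha$. Fix a ladder system, and choose $g_\alpha:L_\alpha\to\omega$ contained in no member of $\mathcal F_\alpha$. Let $P$ consist of the finite sets $a$ of countable limit ordinals for which $g_a=\bigcup_{\alpha\in a}g_\alpha$ is a function, ordered by reverse inclusion.

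If stationarily many singletons $\{\alpha\}$ were pairwise compatible, then one function $f:\omega_1\to\omega$ would extend stationarily many $g_\alpha$, contrary to their choice. So $P$ is not stationarily Knaster.

Given uncountably many conditions, pass to a $\Delta$-system $\langle c\cup a_i:i<\omega_1\rangle$ with root $c$ and $a_i\subseteq(i,\omega_1)$. Each $g_{a_i}{\restriction}i$ is finite, so by pressing down it is constant on a stationary set of $i$. Thin this set to an uncountable one on which $i<j$ implies $a_i\subseteq j$. For such $i<j$ we have $\operatorname{dom}g_{a_i}\subseteq j$ and $g_{a_j}{\restriction}j\subseteq g_{a_i}$. So $c\cup a_i\cup a_j\in P$, and $P$ is Knaster.
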